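\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\numberwithin{equation}{section}

\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cT{{\mathcal T}}
\def\cV{{\mathcal V}}
\def\cW{{\mathcal W}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\bb{{\mathbf b}}
\def\bc{{\mathbf c}}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\no}[1]{{:}\,#1\,{:}}

\begin{document}
\pagestyle{plain}

\title{Strong generators for symplectic fermion orbifolds: \\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cA(n)$ be the symplectic fermion algebra of rank $n$. Creutzig and Linshaw showed that $\cA(n)^{Sp(2n)}$ is of type $\cW(2,4,\dots,2n)$, that $\cA(n)^{GL(n)}$ is of type $\cW(2,3,\dots,2n+1)$, and that every reductive orbifold of $\cA(n)$ is strongly finitely generated. We give short, elementary proofs of all three results. The generators in the first two cases are found from the vanishing of an exterior product, by an induction in which every coefficient is positive. The third result follows from the first by Lagrange interpolation and Taylor's formula, and comes with a bound on the number of generators.
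\end{abstract}

\maketitle

\section{Introduction}

The elements of a vertex algebra $\cV$ that are fixed by a group $G$ of automorphisms form a subalgebra $\cV^G$, known as an {\it orbifold}. One of the first questions about an orbifold is whether it is {\it strongly finitely generated}, that is, spanned by the Wick products of finitely many elements and their derivatives. When $\cV$ is a free field algebra, classical invariant theory supplies strong generators. There are infinitely many of them, because each factor of a classical invariant can be differentiated any number of times. The difficulty is to show that almost all of them are redundant.

The {\it symplectic fermion algebra} $\cA(n)$ \cite{Ka} is generated by a symplectic space $V$ of dimension $2n$, consisting of odd fields of weight one. Its group of conformal automorphisms is $Sp(2n)$. In \cite{CL}, Creutzig and Linshaw proved the following for all $n\geq 1$.
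\begin{enumerate}[(A)]
\item $\cA(n)^{Sp(2n)}$ has a minimal strong generating set with one element in each of the weights $2,4,\dots,2n$.
\item $\cA(n)^{GL(n)}$ has a minimal strong generating set with one element in each of the weights $2,3,\dots,2n+1$.
\item $\cA(n)^G$ is strongly finitely generated for every reductive $G\subset Sp(2n)$.
\end{enumerate}
We reprove these statements by direct calculation in the exterior algebra underlying $\cA(n)$; see Theorems \ref{main} and \ref{hilbert}. Apart from basic vertex algebra identities, we import only the classical results of Hilbert and Weyl recalled in Theorem \ref{classical}. The character formulas of \cite{CL} are neither used nor reproved.

The proof of (A) and (B) in \cite{CL} adapts a method of Linshaw \cite{LI,LIII}. The orbifold is presented as a quotient of a freely generated vertex algebra, the relations given by Sergeev's second fundamental theorem are lifted to that algebra, and one coefficient of the quantum corrections, the {\it remainder}, is followed through a recursion on $n$. Raising operators then produce the higher decoupling relations from the lowest one.

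We work instead modulo the span $C_1$ of derivatives and Wick products. In this quotient, exterior multiplication by a quadratic invariant can be replaced by an explicit derivation. If the indices of the invariant are even, the derivation has positive coefficients, so repeated replacement causes no cancellation. Applied to an exterior product that is visibly zero, this eliminates all the redundant generators at once, for both groups. The role of even indices was discovered in \cite{CL}, where it is the reason that the remainder is nonzero. Our observation is that it can be used without the surrounding machinery.

\subsection{The Hilbert problem for $\cA(n)$}

To obtain (C), Creutzig and Linshaw decompose $\cA(n)$ into irreducible $\cA(n)^{Sp(2n)}$-modules and use the Zhu algebra to see that these are highest-weight modules. They then appeal to a finiteness property of such modules, modeled on Lemma 9 of \cite{LII}. The later accounts of free field orbifolds known to us, such as \cite{CKL,LL}, take the same route. We keep Linshaw's plan of deducing (C) from (A) and Weyl's polarization theorem, but replace all of the representation theory by two observations.
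\begin{enumerate}
\item By (A), the first $d$ nonnegative modes of an $Sp(2n)$-invariant of large weight act as zero modulo $C_1$.
\item Consequently, the generating polynomial of a functional that kills $C_1$, evaluated on an invariant with $d$ factors, satisfies $d$ differential equations. These determine the polynomial from finitely many Taylor coefficients at the point $(1,2,\dots,d)$.
\end{enumerate}

Deriving differential equations from relations in a vertex algebra is an old idea \cite{BPZ}, and its connection with $C_1$-cofiniteness was developed in \cite{N,Hu,M}. The second observation is also similar in spirit to the finiteness results of Feigin and Fuchs \cite{FF} for tensor modules over vector fields. The closest recent work is that of Riesen \cite{R}, who proves strong finite generation for {\it finite} group orbifolds of any simple, strongly finitely generated, purely even vertex algebra with a connected nonnegative grading. He also controls derivative orders through differential equations for generating functions. His equations are different from ours, and he supplements them with auxiliary fields indexed by the elements of the finite group.

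\section{Vertex algebras}

Our reference for vertex (super)algebras is \cite{K}. We write $u(z)v=\sum_{k\in\ZZ}(u\circ_k v)z^{-k-1}$, and denote by $u(z)_+$ and $u(z)_-$ the parts of $u(z)$ with nonnegative and negative powers of $z$. The Wick product $\no{uv}=u\circ_{-1}v$ has the field
\begin{equation}\label{wick}
u(z)_+\,v(z)\pm v(z)\,u(z)_-,
\end{equation}
with the minus sign when $u$ and $v$ are both odd. For $i\geq 0$ we have $i!\,u\circ_{-i-1}v=\no{(\partial^i u)v}$. A {\it Wick monomial} in a set $S$ is an element
\begin{equation}\label{monomial}
\no{\partial^{i_1}y_1\cdots\partial^{i_r}y_r},\qquad r\geq 1,\quad i_s\geq 0,\quad y_s\in S,
\end{equation}
where products are nested to the right. The set $S$ {\it strongly generates} if its Wick monomials and $1$ span the algebra, and it is {\it minimal} if no proper subset does so. An algebra with a minimal strong generating set in weights $d_1,\dots,d_r$ is of {\it type} $\cW(d_1,\dots,d_r)$.

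Let $V$ have the symplectic basis $e^1,f^1,\dots,e^n,f^n$, with $\langle e^i,f^j\rangle=\delta_{i,j}$. As a vector space, $\cA(n)$ is the exterior algebra on the elements $\phi_c=\partial^c\phi$, for $\phi\in V$ and $c\geq 0$. {\it Juxtaposition without colons denotes the exterior product.} The element $\phi_c$ has weight $c+1$ and degree $1$. The operator $\phi(z)_+$ is left multiplication by
$$\phi[z]=\sum_{c\geq 0}\phi_c\,\frac{z^c}{c!},$$
and $\phi(z)_-$ is the odd derivation given by
\begin{equation}\label{contraction}
\phi(z)_-\,\psi_c=(c+1)!\,\langle\phi,\psi\rangle\,z^{-c-2}.
\end{equation}
This expresses the operator product $\phi(z)\psi(w)\sim\langle\phi,\psi\rangle(z-w)^{-2}$. The field of an exterior monomial is the normally ordered product of the fields of its factors. Since each $\phi(z)_-$ lowers the degree, for $u,v$ of degrees $d,d'$ we have
\begin{equation}\label{leading}
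\no{uv}=uv+(\text{terms of degree less than } d+d').
\end{equation}

Throughout, $G$ is a reductive subgroup of $Sp(2n)$, not necessarily connected, and $\cB=\cA(n)^G$. It is graded by weight and by degree, and is closed under the exterior product. The word {\it homogeneous} refers to weight and parity.

\subsection{The subspace $C_1$}

Let $\cB_+$ be the part of $\cB$ of positive weight, so that $\cB=\CC 1\oplus\cB_+$. Define
$$C_1=\partial\cB+\operatorname{span}\{\no{uv}\ |\ u,v\in\cB_+\}.$$
This subspace of $\cB_+$ is graded by weight. We write $\equiv$ for congruence modulo $C_1$.

\begin{lemma}\label{modes}
Let $w$ be the Wick monomial \eqref{monomial}, with $y_s\in\cB$ homogeneous, and let $v\in\cB$ be homogeneous. If $k+1<r+\sum_s i_s$, then $w\circ_k v$ is a sum of elements $y_s\circ_l v'$ of the same weight, with $l<0$ and $v'\in\cB$ homogeneous.
\end{lemma}

\begin{proof}
Apply \eqref{wick} repeatedly. This writes $w(z)$ as a sum of terms whose leftmost factor is some $\partial^{i_s}y_s(z)_+$, together with the single term $\pm\,\partial^{i_r}y_r(z)_-\cdots\partial^{i_1}y_1(z)_-$. The last term contains only powers $z^{-t}$ with $t\geq r+\sum_s i_s$, so it does not contribute to the coefficient of $z^{-k-1}$.
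\end{proof}

The case $k=-1$ gives a well-known criterion (see \cite{KL,Li}).

\begin{lemma}\label{criterion}
A set $S\subset\cB_+$ of homogeneous elements that spans $\cB_+/C_1$ strongly generates $\cB$.
\end{lemma}

\begin{proof}
The span $\cB'$ of $1$ and the Wick monomials in $S$ is stable under $\partial$, and under $y\circ_l$ for $y\in S$ and $l<0$. Let $N\geq 1$, and suppose that $\cB'$ contains all elements of $\cB$ of weight less than $N$. Then it contains the derivatives of weight $N$. If $u,v\in\cB_+$ are homogeneous with weights adding up to $N$, then $u$ is a combination of Wick monomials in $S$. By Lemma \ref{modes}, $\no{uv}$ is a sum of elements $y\circ_l v'$ with $y\in S$, $l<0$, and $v'$ of weight less than $N$, so it lies in $\cB'$. Thus $\cB'$ contains the weight $N$ part of $C_1$, and hence that of $\cB$.
\end{proof}

\subsection{Invariant tensors}

For a tensor $T=\sum\phi^1\otimes\cdots\otimes\phi^d\in V^{\otimes d}$ and $\bc=(c_1,\dots,c_d)\in\ZZ_{\geq 0}^d$, put
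$$T_{\bc}=\sum\phi^1_{c_1}\cdots\phi^d_{c_d}\in\cA(n).$$
Call a set $\cT$ of $G$-invariant tensors of positive degree {\it basic} if each $(V^{\otimes d})^G$ is spanned by tensor products of elements of $\cT$, with the $d$ positions permuted arbitrarily. Let $GL(n)\subset Sp(2n)$ be the subgroup preserving the span of the $e^i$ and the span of the $f^i$, and set
$$\omega=\sum_{i=1}^n(e^i\otimes f^i-f^i\otimes e^i),\qquad\gamma=\sum_{i=1}^n e^i\otimes f^i.$$

\begin{thm}[Hilbert, Weyl]\label{classical}
The set $\{\omega\}$ is basic for $Sp(2n)$, and $\{\gamma\}$ is basic for $GL(n)$. Every reductive $G$ has a finite basic set.
\end{thm}

\begin{proof}
The first sentence is the tensor form of the first fundamental theorems for these groups; see \cite{W} or Chapter 5 of \cite{GW}. By Hilbert's finiteness theorem (same chapter), the ring $\Sym(V^{\oplus 2n})^G$ is generated in degrees at most some $d_0$. By Weyl's polarization theorem (Theorem 2.5.A of \cite{W}), the polarizations of its generators generate $\Sym(V^{\oplus p})^G$ for all $p\geq 2n$. So each of these rings is generated by multihomogeneous elements of degree at most $d_0$. For $p\geq d$, the space $(V^{\otimes d})^G$ is a component of multidegree $(1,\dots,1,0,\dots,0)$, and a product of multihomogeneous elements can lie there only if its factors are multilinear in disjoint sets of summands. Hence bases of the spaces $(V^{\otimes d})^G$, $1\leq d\leq d_0$, together form a basic set.
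\end{proof}

\begin{lemma}\label{span}
If $\cT$ is basic for $G$, the elements $T_{\bc}$ with $T\in\cT$ generate $\cB$ under the exterior product, and they span $\cB_+/C_1$.
\end{lemma}

\begin{proof}
The maps $T\mapsto T_{\bc}$ exhibit the degree $d$ part of $\cA(n)$ as a $G$-equivariant quotient of a direct sum of copies of $V^{\otimes d}$. By complete reducibility, its invariants are spanned by the $T_{\bc}$ with $T\in(V^{\otimes d})^G$. Permuting the positions of $T$ only permutes $\bc$ and introduces a sign, so the first claim follows. By \eqref{leading}, an exterior product of two or more of the generators is congruent to an element of $\cB_+$ of lower degree. Induction on degree gives the second claim.
\end{proof}

\subsection{Modes of quadratic invariants}

The elements
$$\omega_{a,b}=\sum_{i=1}^n(e^i_af^i_b+e^i_bf^i_a)=\omega_{b,a}$$
belong to $\cB$ for every $G$. They are twice the elements with the same name in \cite{CL}, where the following calculation also appears in a different form. We use the convention $1/t!=0$ for $t<0$.

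\begin{lemma}\label{quadratic}
For $-1\leq k\leq a+b+1$ and $v\in\cA(n)$, we have
\begin{equation}\label{action}
\omega_{a,b}\circ_k v=\delta_{k,-1}\,\omega_{a,b}\,v-D^k_{a,b}\,v,
\end{equation}
where $D^k_{a,b}$ is the even derivation of the exterior algebra defined by
\begin{equation}\label{derivation}
D^k_{a,b}\,\phi_c=\left((-1)^a\frac{(a+c+1)!}{(a+c+1-k)!}+(-1)^b\frac{(b+c+1)!}{(b+c+1-k)!}\right)\phi_{a+b+c+1-k}.
\end{equation}
\end{lemma}

\begin{proof}
For $\alpha=\partial^ae^i(z)$ and $\beta=\partial^bf^i(z)$, formula \eqref{wick} reads
$$\no{\alpha\beta}=\alpha_+\beta_++(\alpha_+\beta_--\beta_+\alpha_-)-\beta_-\alpha_-.$$
The first term is multiplication by a power series with constant term $e^i_af^i_b$. The last contains only powers $z^{-t}$ with $t\geq a+b+4$. The middle term is an even derivation. Sum it over $i$, and add the same expression with $a$ and $b$ exchanged. By \eqref{contraction}, the resulting derivation sends $\phi_c$ to
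$$-(-1)^a(a+c+1)!\,z^{-a-c-2}\,\partial_z^b\phi[z]-(-1)^b(b+c+1)!\,z^{-b-c-2}\,\partial_z^a\phi[z].$$
Now take the coefficient of $z^{-k-1}$.
\end{proof}

\section{The structure of $\cA(n)^{Sp(2n)}$ and $\cA(n)^{GL(n)}$}

Let $T\in(V\otimes V)^G$. Since $\partial T_{p,q}=T_{p+1,q}+T_{p,q+1}$, we have
\begin{equation}\label{parts}
T_{p,q}\equiv(-1)^p\,T_{0,p+q}.
\end{equation}

\begin{lemma}\label{positive}
Suppose that $a_1,b_1,\dots,a_\ell,b_\ell$ and $p$ are even, and that $q$ is arbitrary. Then for some $\kappa>0$,
$$\omega_{a_1,b_1}\cdots\omega_{a_\ell,b_\ell}\,T_{p,q}\equiv\kappa\,T_{0,r},\qquad r=p+q+\sum_{s=1}^{\ell}(a_s+b_s+2).$$
\end{lemma}

\begin{proof}
We use induction on $\ell$, the case $\ell=0$ being \eqref{parts}. For $\ell\geq 1$, write the product as $\omega_{a,b}\,v$, with $(a,b)=(a_1,b_1)$ and $v\in\cB_+$. Since $\no{\omega_{a,b}\,v}\in C_1$, Lemma \ref{quadratic} gives
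$$\omega_{a,b}\,v\equiv D^{-1}_{a,b}\,v,\qquad D^{-1}_{a,b}\,\phi_c=\left(\frac{1}{a+c+2}+\frac{1}{b+c+2}\right)\phi_{c+a+b+2}.$$
By the Leibniz rule, $D^{-1}_{a,b}\,v$ is a sum with positive coefficients of the products obtained from $v$ by raising one index by the even number $a+b+2$. Each of these has the form in the statement, with $\ell-1$ in place of $\ell$ and the same $r$.
\end{proof}

\begin{lemma}\label{decouple}
For every $T\in(V\otimes V)^G$ and $r\geq 2n$, we have $T_{0,r}\in C_1$.
\end{lemma}

\begin{proof}
The exterior power $\omega_{0,0}^{\,n}=2^n\,n!\,e^1_0f^1_0\cdots e^n_0f^n_0$ is annihilated by multiplication by any $\phi_0$. Hence $\omega_{0,0}^{\,n}\,T_{0,r-2n}=0$. By Lemma \ref{positive}, this product is congruent to a positive multiple of $T_{0,r}$.
\end{proof}

For example, when $n=1$ the identity $\omega_{0,0}^{\,2}=0$ becomes $\no{\omega_{0,0}\,\omega_{0,0}}=-2\,\omega_{0,2}$. Following \cite{CL}, we write $j^{2r}=\omega_{0,2r}$ and $h^r=\gamma_{0,r}$. These have weights $2r+2$ and $r+2$.

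\begin{thm}\label{main}
Let $n\geq 1$. Then $\{j^0,j^2,\dots,j^{2n-2}\}$ is a minimal strong generating set for $\cA(n)^{Sp(2n)}$, and $\{h^0,h^1,\dots,h^{2n-1}\}$ is a minimal strong generating set for $\cA(n)^{GL(n)}$. Thus these algebras have types $\cW(2,4,\dots,2n)$ and $\cW(2,3,\dots,2n+1)$, respectively.
\end{thm}

\begin{proof}
Let $(G,T)$ be $(Sp(2n),\omega)$ or $(GL(n),\gamma)$. By Lemma \ref{span}, \eqref{parts}, and Lemma \ref{decouple}, the elements $T_{0,r}$ with $r<2n$ span $\cB_+/C_1$. When $T=\omega$ the odd values of $r$ may be dropped, because $\omega_{0,r}=\omega_{r,0}\equiv(-1)^r\omega_{0,r}$. By Lemma \ref{criterion}, the stated sets strongly generate.

Minimality is a dimension count. Let $Q$ be the degree two part of $\cB$, which is spanned by the $T_{a,b}$, where we take $a\leq b$ if $T=\omega$. The distinct exterior monomials of length $\ell\leq n$ in these elements are linearly independent. Indeed, $e^1_{a_1}f^1_{b_1}\cdots e^\ell_{a_\ell}f^\ell_{b_\ell}$ occurs with nonzero coefficient in $T_{a_1,b_1}\cdots T_{a_\ell,b_\ell}$, and in no other such monomial. Each $T_{a,b}$ has weight at least $2$. So, with subscripts denoting weight,
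\begin{equation}\label{count}
\dim\cB_N=\dim\Sym(Q)_N\qquad\text{for } N\leq 2n+1.
\end{equation}

Let $y$ be one of the stated generators, of weight $N\leq 2n+1$, and let $Q'\subset Q$ be spanned by $\partial Q$ and the other generators. Then $y\notin Q'$, since the functional $T_{a,b}\mapsto(-1)^a$ on $Q_N$ kills $Q'_N$ and sends $y$ to $1$. (For $T=\omega$ it is well defined because $N$ is even.) For $u,v\in Q$, the commutator formula gives
$$[u\circ_{-1},\,v\circ_{-1}]=\sum_{k\geq 0}\frac{(-1)^k}{(k+1)!}\,\big(\partial^{k+1}(u\circ_kv)\big)\circ_{-1}.$$
Nonnegative modes of a quadratic element do not raise the degree, so $u\circ_kv\in Q\oplus\CC 1$ and $\partial^{k+1}(u\circ_kv)\in Q'$. Therefore the operators $u\circ_{-1}$ with $u\in Q'$ form a Lie algebra, and any product of them is a combination of ordered products in a fixed homogeneous basis. It follows that the Wick monomials of weight $N$ in the generators other than $y$ span a space of dimension at most
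$$\dim\Sym(Q')_N<\dim\Sym(Q)_N.$$
By \eqref{count}, $y$ cannot be omitted.
\end{proof}

\section{The Hilbert problem for $\cA(n)$}

We return to an arbitrary reductive $G\subset Sp(2n)$, with $\cB=\cA(n)^G\supset\cA(n)^{Sp(2n)}$. Fix $d\geq 1$, and put $m=2nd$.

\begin{lemma}\label{vanish}
For $0\leq k<d$, we have $\omega_{0,m}\circ_k\cB_+\subset C_1$.
\end{lemma}

\begin{proof}
By Theorem \ref{main}, $\omega_{0,m}$ is a combination of Wick monomials \eqref{monomial} of weight $2nd+2$, in generators $y_s\in\cB_+$ of weight at most $2n$. Such a monomial has weight at most $2n(r+\sum_si_s)$, so $r+\sum_si_s>d\geq k+1$.

Let $v\in\cB_+$ be homogeneous. By Lemma \ref{modes}, $\omega_{0,m}\circ_kv$ is a sum of terms $\no{(\partial^iy)v'}$, where $y$ is one of these generators and $v'\in\cB$ is homogeneous. If $v'\in\cB_+$, the term lies in $C_1$. If $v'$ is a scalar, the term is a multiple of $\partial^iy$. Its weight is at least $2nd+3-d>2n$, so $i>0$, and again it lies in $C_1$.
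\end{proof}

\begin{lemma}\label{finite}
Let $T\in(V^{\otimes d})^G$. The elements $T_{\bc}$, $\bc\in\ZZ_{\geq 0}^d$, span a subspace of $\cB_+/C_1$ of dimension at most $(m+1)^d$.
\end{lemma}

\begin{proof}
Write $T=\sum\phi^1\otimes\cdots\otimes\phi^d$, and form the generating series
$$T[x]=\sum\phi^1[x_1]\cdots\phi^d[x_d]=\sum_{\bc}T_{\bc}\,\frac{x_1^{c_1}\cdots x_d^{c_d}}{c_1!\cdots c_d!}.$$
Let $\lambda$ be a linear functional on $\cB_+$ that vanishes on $C_1$ and in all but finitely many weights. Then $F=\lambda(T[x])$ is a polynomial in $x_1,\dots,x_d$. If finitely many $T_{\bc}$ are linearly independent modulo $C_1$, we can choose such functionals dual to them, and the corresponding polynomials are linearly independent. So it is enough to show that the polynomials $F$ form a space of dimension at most $(m+1)^d$.

Since $m$ is even, comparing the coefficients of $t^c/c!$ shows that for $0\leq k<d$, formula \eqref{derivation} is equivalent to
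$$D^k_{0,m}\,\phi[t]=\partial_t\big(t^k\,\partial_t^m\phi[t]\big)+\partial_t^{m+1}\big(t^k\phi[t]\big).$$
For a polynomial $g(t)=\sum_{k<d}g_kt^k$, the derivation $\sum_kg_kD^k_{0,m}$ therefore acts on each $\phi[t]$ by the differential operator
$$P_g(t)=\partial_t\circ g\circ\partial_t^m+\partial_t^{m+1}\circ g=2g(t)\,\partial_t^{m+1}+(\text{terms of order at most } m).$$
By \eqref{action} and Lemma \ref{vanish}, this derivation maps $\cB_+$ into $C_1$. Applying it to $T[x]$, and then applying $\lambda$, we obtain
\begin{equation}\label{pde}
\sum_{s=1}^dP_g(x_s)\,F=0\qquad\text{whenever }\deg g<d.
\end{equation}

Given $i\in\{1,\dots,d\}$, choose $g$ of degree less than $d$ with $g(s)=\delta_{i,s}$ for $s=1,\dots,d$. Apply $\partial_x^{\bb}=\partial_{x_1}^{b_1}\cdots\partial_{x_d}^{b_d}$ to \eqref{pde}, and evaluate at $\xi=(1,2,\dots,d)$. The only surviving term of top order is $2\,\partial_{x_i}^{m+1}\partial_x^{\bb}F(\xi)$. Thus any derivative of $F$ at $\xi$ that has order greater than $m$ in some variable is a linear combination of derivatives at $\xi$ of lower total order.

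Suppose now that $\partial_x^{\bb}F(\xi)=0$ for all $\bb\in\{0,\dots,m\}^d$. By induction on total order, all derivatives of $F$ vanish at $\xi$, so $F=0$. Hence these $(m+1)^d$ values determine $F$.
\end{proof}

\begin{thm}\label{hilbert}
Let $G$ be any reductive group of automorphisms of $\cA(n)$. Then $\cA(n)^G$ is strongly finitely generated. More precisely, if $G$ has a basic set consisting of tensors of degrees $d_1,\dots,d_r$, then $\cA(n)^G$ is strongly generated by at most
$$\sum_{s=1}^r(2nd_s+1)^{d_s}$$
elements.
\end{thm}

\begin{proof}
A finite basic set $\cT$ exists by Theorem \ref{classical}. By Lemma \ref{span}, the homogeneous elements $T_{\bc}$ with $T\in\cT$ span $\cB_+/C_1$, so we can select a basis from among them. By Lemma \ref{finite}, its size is at most the stated sum. By Lemma \ref{criterion}, it strongly generates $\cB$.
\end{proof}

\end{document}
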